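\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the liquid-vapor transition\\ in the box model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The box model describes continuum particles with a modified Kac attraction of finite range $\gamma^{-1}$. He, Jauslin, Lebowitz and Peled proved that, in dimension $d\ge2$ and for small $\gamma$, it has a liquid-vapor transition whenever its mean-field free energy is non-convex. We give a short, self-contained proof under the same hypotheses, including the convergence of the transition point and of the two phases to their mean-field values.

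Instead of following Gibbs measures along an interval of chemical potentials, we construct one Gibbs measure whose density lies between those of the two phases. A single exponential moment bound forces it to be a mixture of liquid and vapor, and conditioning separates the two.
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid held at a density between those of its vapor and its liquid splits into these two phases. This is the most familiar sign of the liquid-vapor transition (LVT). We turn it into a proof of the LVT for the box model of He, Jauslin, Lebowitz and Peled~\cite{HJLP}. We first recall the earlier work and explain what is simplified.

\subsection{Background}

\paragraph{The van der Waals limit}
Kac, Uhlenbeck and Hemmer~\cite{KUH}, in one dimension, and Lebowitz and Penrose~\cite{LP}, in all dimensions, derived the LVT for an attraction of range $\gamma^{-1}$ in the limit $\gamma\downarrow0$. At finite range, transitions in the continuum were proved by Ruelle~\cite{Ruelle}, using a symmetry between two species, and by Lebowitz, Mazel and Presutti~\cite{LMP}, using a four-body repulsion. See~\cite{DR} for recent results on saturated interactions.

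\paragraph{The box model and its known proof}
The model of~\cite{HJLP} has pair interactions only, and no symmetry between the phases. Space is divided into cubes of side $\gamma^{-1}$. The Kac potential depends only on the cubes containing the two particles, and the short-range potential acts within each cube.

The proof in~\cite{HJLP}, which is the only one we know, rests on the Dobrushin--Shlosman criterion~\cite{DS,Shlosman}; see~\cite{KS,BK} for related criteria. The criterion is first extended to continuous families of models with unbounded spins. Its hypotheses are then reduced, by chessboard estimates for several vertex and edge events, to three conditions on a single-site measure normalized by the pressure. Finally, these are checked for suitably chosen good regions, along an interval of chemical potentials and at both of its ends.

\paragraph{The present work}
Our proof differs in two ways.

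First, we prescribe the density. On each torus we choose the chemical potential by minimizing a partition function. This makes the mean density exactly equal to a value $\rho_0$ between the wells, and it places the chemical potential near its mean-field value. Tightness is then automatic, since densities are non-negative. Only one infinite-volume measure is constructed, so no coexistence criterion, endpoint estimate or ergodic decomposition is needed.

Second, we estimate a single observable, a continuous local energy built from a Lipschitz minorant of the mean-field free energy. One bound on its exponential moments suppresses contours, confines the spins to the wells and gives uniform integrability. It replaces the good regions and the list of events. It also covers a well at the close-packing density with no separate construction.

As in~\cite{HJLP}, we use reflection positivity and a Peierls argument, a combination due to Fr\"ohlich and Lieb~\cite{FL} and Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}. The special cases we need are short, and we prove them. The extremal argument in Section~\ref{sec:chess} is the standard one for Gaussian domination (see~\cite{Biskup}). Classifying unit cubes by their energy follows Georgii~\cite{Georgii81}. Tuning a parameter in each finite volume is familiar from finite-size scaling~\cite{BoK}, and deducing an asymmetric transition from long-range order is familiar from the method of infrared bounds in $d\ge3$~\cite{FSS,KKK}. From outside we use only the basic theory of weak convergence and the ergodic theorem.

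\subsection{The box model}

\subsubsection{Definition}

Fix $\alpha,\beta,J_2>0$ and let $0<\gamma\le1$. The spin $\eta_v\in S_\gamma$ represents the particle density in the cube indexed by $v\in\Z^d$. In the \emph{continuous case}, $S_\gamma=[0,\infty)$ and $\nu_\gamma$ is Lebesgue measure. In the \emph{discrete case}, $S_\gamma=\gamma^d\Z\cap[0,\infty)$ and $\nu_\gamma$ gives mass $\gamma^d$ to each point. Given a measurable $f_\gamma:S_\gamma\to\R\cup\{+\infty\}$ and a chemical potential $\lambda\in\R$, put
\[
\phi_{\lambda,\gamma}(\rho):=-\lambda\rho-\tfrac12\alpha\rho^2+f_\gamma(\rho),
\qquad N:=\beta\gamma^{-d}.
\]
The formal Boltzmann weight of the box model is
\begin{equation}\label{eq:weight}
\exp\Big(-N\Big[\sum_v\phi_{\lambda,\gamma}(\eta_v)+\frac{J_2}{2}\sum_{v\sim w}(\eta_v-\eta_w)^2\Big]\Big)\prod_v\dd\nu_\gamma(\eta_v),
\end{equation}
where each nearest-neighbor edge is counted once. A \emph{Gibbs measure} is a probability measure on $S_\gamma^{\Z^d}$ satisfying the DLR equations: for each finite $\Delta\subset\Z^d$, the conditional law of the spins in $\Delta$ given the others is proportional to the factors of~\eqref{eq:weight} that involve $\Delta$. The particle system described above is the discrete case, with $f_\gamma$ the free energy density of the short-range interaction in one cube~\cite[Section 1.2]{HJLP}.

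\subsubsection{Convergence assumptions}

The hypotheses are those of~\cite{HJLP}. In the discrete case, $f_\gamma$ is interpolated linearly to $[0,\infty)$. One of the following is assumed.
\begin{enumerate}
\item \emph{Hard core.} There are $0<\rho_\cp<\rho_{\max}<\infty$ and a continuous $f:[0,\rho_\cp)\to\R$ such that:
\begin{enumerate}[(a)]
\item $f_\gamma\to f$ uniformly on compact subsets of $[0,\rho_\cp)$ as $\gamma\downarrow0$;
\item $f(\rho_\cp):=\lim_{\rho\uparrow\rho_\cp}f(\rho)$ exists in $(-\infty,\infty]$, and $\liminf_{\gamma\downarrow0,\,\rho\to\rho_\cp}f_\gamma(\rho)\ge f(\rho_\cp)$;
\item $f_\gamma=\infty$ on $(\rho_{\max},\infty)$, and $\inf_{\rho\ge\rho_1}f_\gamma(\rho)\to\infty$ as $\gamma\downarrow0$ for each $\rho_1>\rho_\cp$.
\end{enumerate}
We set $f:=\infty$ on $(\rho_\cp,\infty)$ and $\alpha_{\max}:=\infty$.
\item \emph{Soft core.} There is a continuous $f:[0,\infty)\to\R$ such that:
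\begin{enumerate}[(a)]
\item $f_\gamma\to f$ uniformly on compact subsets of $[0,\infty)$ as $\gamma\downarrow0$;
\item $\alpha_{\max}:=\liminf_{\gamma\downarrow0,\,\rho\to\infty}2f_\gamma(\rho)/\rho^2\in(0,\infty]$.
\end{enumerate}
We set $\rho_\cp:=\infty$.
\end{enumerate}
The mean-field free energy $\phi_\lambda(\rho):=-\lambda\rho-\frac12\alpha\rho^2+f(\rho)$ is lower semicontinuous on $[0,\infty)$. For fixed $\lambda$ and $\alpha<\alpha_{\max}$, the assumptions give
\begin{align}
&\liminf_{j\to\infty}\phi_{\lambda,\gamma_j}(\rho_j)\ge\phi_\lambda(\rho)
&&\text{whenever $\gamma_j\downarrow0$ and $\rho_j\to\rho$},\label{eq:liminf}\\
&\min\{\phi_{\lambda,\gamma}(\rho),\phi_\lambda(\rho)\}\ge a\rho^2
&&\text{for some $a>0$, all large $\rho$ and all small $\gamma$}.\label{eq:growth}
\end{align}
Indeed, in the hard-core case, \eqref{eq:liminf} follows from (a), (b) or (c) according as $\rho$ is below, at or above $\rho_\cp$, and \eqref{eq:growth} follows from (c). In the soft-core case, \eqref{eq:liminf} follows from (a), and \eqref{eq:growth} from (a) and (b).

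\subsubsection{Main results}

We prove the main theorem of~\cite{HJLP} and its refinement, which are Theorems 1.3 and 1.4 there.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\alpha<\alpha_{\max}$, and assume that $\phi_\lambda$ is not convex (for one, equivalently every, $\lambda$). For each sufficiently small $\gamma>0$ there is a chemical potential at which the box model has two translation-invariant Gibbs measures with different mean densities.
\end{theorem}

For the refinement, take $\lambda_*\in\R$, write $\M$ for the set of global minimizers of $\phi_{\lambda_*}$, and suppose that
\begin{equation}\label{eq:wells}
\rho_-<\rho_0<\rho_+,\qquad \rho_-,\rho_+\in\M,\qquad\rho_0\notin\M.
\end{equation}
We check in Section~\ref{sec:deduction} that non-convexity provides such a choice.

\begin{theorem}\label{thm:detail}
Let $d\ge2$ and $0<\alpha<\alpha_{\max}$, and assume~\eqref{eq:wells}. For each sufficiently small $\gamma>0$ there are a chemical potential $\lambda_c(\gamma)$ and translation-invariant Gibbs measures $\P^-_\gamma,\P^+_\gamma$ at $\lambda_c(\gamma)$ with
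\begin{equation}\label{eq:densities}
\E^-_\gamma[\eta_0]<\rho_0<\E^+_\gamma[\eta_0]<\infty.
\end{equation}
As $\gamma\downarrow0$, we have $\lambda_c(\gamma)\to\lambda_*$ and, for each open $U\supset\M$,
\begin{equation}\label{eq:concentration}
\P^-_\gamma\big(\eta_0\in U\cap[0,\rho_0)\big)\to1,\qquad
\P^+_\gamma\big(\eta_0\in U\cap(\rho_0,\infty)\big)\to1.
\end{equation}
\end{theorem}

\subsection{A Gibbs measure of intermediate density}

We now state the proposition on which the proof rests. Assume~\eqref{eq:wells}. Throughout, $\gamma$ is sufficiently small, and $o(1)$ denotes a quantity that tends to zero as $\gamma\downarrow0$, uniformly in all other variables. Positive constants $c,C$ do not depend on $\gamma$.

Let $m_*:=\min\phi_{\lambda_*}$ and define, on $[0,\infty)$,
\[
V:=\phi_{\lambda_*}-m_*,\qquad V_\gamma:=\phi_{\lambda_*,\gamma}-m_*,\qquad
W(\rho):=\inf_{r\ge0}\{V(r)+|\rho-r|\}.
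\]
The function $W$ is $1$-Lipschitz and $0\le W\le V$. Since $V$ is lower semicontinuous, $W$ vanishes exactly on $\M$. Taking $r=\rho_+$ for the upper bound, and using $V(r)\ge r-C$ from~\eqref{eq:growth} for the lower bound, we get
\begin{equation}\label{eq:Wgrowth}
\rho-C\le W(\rho)\le\rho+C.
\end{equation}
Fix $\delta>0$ such that $[\rho_0-\delta,\rho_0+\delta]$ misses the closed set $\M$, and let $w_0>0$ be the minimum of $W$ on this interval.

From now on, a \emph{cube} is a set of sites $Q=x+\{0,1\}^d$. Its \emph{local energy} is
\[
h_Q(\eta):=2^{-d}\Big[\sum_{v\in Q}W(\eta_v)+\frac{J_2}{2}\sum_{v\sim w\text{ in }Q}(\eta_v-\eta_w)^2\Big]\ge0.
\]

\begin{proposition}\label{prop:key}
There are $\lambda_c(\gamma)=\lambda_*+o(1)$ and a translation-invariant Gibbs measure $\P$ at $\lambda_c(\gamma)$ such that $\E[\eta_0]=\rho_0$ and, for every finite set $A$ of cubes,
\begin{equation}\label{eq:key}
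\E\exp\Big(N\sum_{Q\in A}h_Q\Big)\le e^{o(1)N|A|}.
\end{equation}
\end{proposition}

Section~\ref{sec:coexistence} deduces the theorems from the proposition, and Section~\ref{sec:construction} proves it.

\section{Phase co-existence}\label{sec:coexistence}

Let $\P$ be the measure of Proposition~\ref{prop:key}. Define $\sigma(\rho):=+1$ for $\rho>\rho_0$ and $\sigma(\rho):=-1$ otherwise, and write $\sigma_v:=\sigma(\eta_v)$.

\subsection{Long-range order}

\begin{lemma}\label{lem:lro}
We have $\E[W(\eta_0)]=o(1)$ and $\sup_{u,v}\P(\sigma_u\ne\sigma_v)=o(1)$.
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality applied to~\eqref{eq:key}, with $A$ a single cube containing the origin.

Call a cube \emph{mixed} if $\sigma$ is not constant on it. A mixed cube $Q$ has an edge $\{v,w\}$ with $\eta_v\le\rho_0<\eta_w$. Either $\eta_w-\eta_v\ge\delta$ or $|\eta_v-\rho_0|\le\delta$, so
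$h_Q\ge c:=2^{-d}\min\{J_2\delta^2/2,\,w_0\}$. By Markov's inequality and~\eqref{eq:key},
\begin{equation}\label{eq:mixed}
\P(\text{all cubes in $A$ are mixed})\le q^{|A|},\qquad q:=e^{-cN/2}=o(1).
\end{equation}

We now apply Peierls' argument. Suppose first that $u$ and $v$ differ in one coordinate only. As $d\ge2$, they lie in a common copy of $\Z^2$ parallel to two coordinate axes. In this plane, let $\Gamma$ be the set of dual edges that separate sites of opposite sign. Each dual vertex has even degree in $\Gamma$. Each dual vertex met by $\Gamma$ is the center of a unit square on which $\sigma$ is not constant, and the product of this square with $\{0,1\}^{d-2}$ is a mixed cube. Distinct squares give distinct cubes. By~\eqref{eq:mixed}, a given self-avoiding dual path or cycle with $n\ge2$ vertices therefore lies in $\Gamma$ with probability at most $q^n$.

At most $4\cdot3^{n-2}$ such paths start at a given dual vertex. Hence, once $3q<1$, all components of $\Gamma$ are almost surely finite, and $\Gamma$ is an edge-disjoint union of cycles. If $\sigma_u\ne\sigma_v$, the segment from $u$ to $v$ crosses $\Gamma$ an odd number of times. It then crosses one of the cycles an odd number of times, and that cycle surrounds $u$ or $v$. At most $n3^n$ cycles of length $n$ surround a given site, so
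\[
\P(\sigma_u\ne\sigma_v)\le2\sum_{n\ge4}n(3q)^n=o(1).
\]
For general $u,v$, change one coordinate at a time; the bound is multiplied by at most $d$.
\end{proof}

\subsection{Deduction of Theorems~\ref{thm:main} and~\ref{thm:detail}}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Let $\bar\sigma_n$ be the average of $\sigma_v$ over $\{-n,\dots,n\}^d$. Let $\Omega_+$ be the event $\{\limsup_n\bar\sigma_n>0\}$ and let $\Omega_-$ be its complement. By the ergodic theorem for translation-invariant measures on $\Z^d$~\cite[Appendix 14.A]{GeorgiiBook}, $\bar\sigma_n$ converges almost surely to a limit $\bar\sigma$. On $\Omega_\pm\cap\{\sigma_0=\mp1\}$ we have $|\sigma_0-\bar\sigma|\ge1$. Thus, by bounded convergence and Lemma~\ref{lem:lro},
\begin{equation}\label{eq:agree}
\P(\Omega_\pm\cap\{\sigma_0=\mp1\})\le\E|\sigma_0-\bar\sigma|\le2\sup_v\P(\sigma_0\ne\sigma_v)=o(1).
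\end{equation}

To show that both events have substantial probability, we use the pointwise bound
\begin{equation}\label{eq:pointwise}
\pm(\rho-\rho_0)\ge\delta-C\big[W(\rho)+\ind_{\{\sigma(\rho)=\mp1\}}\big],\qquad\rho\ge0,
\end{equation}
valid for a large enough $C$. If $\sigma(\rho)=\mp1$, it follows from~\eqref{eq:Wgrowth}. If $\sigma(\rho)=\pm1$, it holds because either $\pm(\rho-\rho_0)\ge\delta$ or $W(\rho)\ge w_0$.

Put $\rho=\eta_0$ in~\eqref{eq:pointwise} and take expectations. The left side has mean zero and $\E[W(\eta_0)]=o(1)$, so each value of $\sigma_0$ has probability at least $\delta/C-o(1)$. By~\eqref{eq:agree},
\begin{equation}\label{eq:both}
\P(\Omega_\pm)\ge\delta/C-o(1).
\end{equation}

Define $\P^\pm_\gamma:=\P(\,\cdot\mid\Omega_\pm)$. These measures are translation invariant because the events $\Omega_\pm$ are. They are Gibbs measures at $\lambda_c(\gamma)$: the events $\Omega_\pm$ do not depend on the spins in any finite set $\Delta$, so conditioning on them does not change the law in $\Delta$ given the spins outside. Their mean densities are finite because $\E[\eta_0]$ is. By Lemma~\ref{lem:lro}, \eqref{eq:agree} and~\eqref{eq:both},
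\begin{equation}\label{eq:pure}
\E^\pm_\gamma[W(\eta_0)]+\P^\pm_\gamma(\sigma_0=\mp1)=o(1).
\end{equation}
Integrating~\eqref{eq:pointwise} against $\P^\pm_\gamma$ now gives $\pm(\E^\pm_\gamma[\eta_0]-\rho_0)\ge\delta-o(1)$, which proves~\eqref{eq:densities}.

Finally, let $U\supset\M$ be open. We may remove $\rho_0$ from $U$. The function $W$ is continuous, positive off $\M$ and tends to infinity, so it is bounded away from zero on $[0,\infty)\setminus U$. Hence~\eqref{eq:concentration} follows from~\eqref{eq:pure} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to arrange~\eqref{eq:wells}. By non-convexity, there are $r_1<\rho_0<r_2$ in $[0,\rho_\cp)$ such that $\phi_0(\rho_0)$ lies strictly above the chord of $\phi_0$ over $[r_1,r_2]$. Then $\rho_0$ is not a global minimizer of any $\phi_\lambda$. The minima of $\phi_\lambda$ over $[0,\rho_0]$ and over $[\rho_0,\infty)$ are attained, by lower semicontinuity and~\eqref{eq:growth}. They are finite and concave in $\lambda$, hence continuous. Evaluating at $r_1$ shows that the first is the smaller as $\lambda\to-\infty$, and evaluating at $r_2$ shows that the second is the smaller as $\lambda\to+\infty$. At some $\lambda_*$ they agree, and the two minimizers serve as $\rho_\pm$.
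\end{proof}

\section{Construction of the intermediate measure}\label{sec:construction}

Let $L\ge4$ be even, let $\Lambda_L:=\Z^d/L\Z^d$, and let $\Q_L$ be the set of its $L^d$ cubes. For $|t|\le1$, define
\begin{align*}
Z_L(t)&:=\int\exp\Big(-N\sum_{v\in\Lambda_L}\big[V_\gamma(\eta_v)-t(\eta_v-\rho_0)\big]-\frac{NJ_2}{2}\sum_{v\sim w}(\eta_v-\eta_w)^2\Big)\prod_{v}\dd\nu_\gamma(\eta_v),\\
z(t)&:=\int\exp\Big(-N\big[V_\gamma(\rho)-W(\rho)-t(\rho-\rho_0)\big]\Big)\dd\nu_\gamma(\rho).
\end{align*}
Up to a constant factor, the integrand of $Z_L(t)$ is the weight~\eqref{eq:weight} on $\Lambda_L$ at $\lambda=\lambda_*+t$. Normalizing it gives the torus Gibbs measure $\P_{L,t}$. Note that $Z_L(t)\le z(t)^{L^d}$. We need two lemmas, which are proved in Sections~\ref{sec:laplace} and~\ref{sec:chess}.

\begin{lemma}\label{lem:laplace}
There is a constant $R$ such that, uniformly in $L$ and $|t|\le1$,
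\[
z(t)\le e^{N(R|t|+o(1))},\qquad Z_L(t)^{1/L^d}\ge e^{N(\delta|t|-o(1))}.
\]
\end{lemma}

\begin{lemma}[Chessboard estimate]\label{lem:chess}
For $A\subset\Q_L$, let $F(A):=\E_{L,t}\exp(N\sum_{Q\in A}h_Q)$. If $F(\Q_L)<\infty$, then $F(A)\le F(\Q_L)^{|A|/L^d}$.
\end{lemma}

\subsection{Deduction of Proposition~\ref{prop:key}}

\paragraph{Fixing the density}
Since $z(\pm1)<\infty$, dominated convergence shows that $Z_L$ is continuous on $[-1,1]$ and differentiable in its interior. Let $t_L$ minimize $Z_L$ on $[-1,1]$. By Lemma~\ref{lem:laplace},
\[
e^{N(\delta|t_L|-o(1))}\le Z_L(t_L)^{1/L^d}\le Z_L(0)^{1/L^d}\le z(0)\le e^{o(1)N}.
\]
So $t_L=o(1)$, uniformly in $L$. In particular $t_L$ is an interior point, and $Z_L'(t_L)=0$. By translation invariance, this says that
\begin{equation}\label{eq:mean}
\E_{L,t_L}[\eta_v]=\rho_0\qquad\text{for all }v.
\end{equation}

\paragraph{The exponential moment bound}
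Each site and each edge lies in at most $2^d$ cubes, so
\[
\sum_{Q\in\Q_L}h_Q\le\sum_vW(\eta_v)+\frac{J_2}{2}\sum_{v\sim w}(\eta_v-\eta_w)^2.
\]
Inserting this bound in $F(\Q_L)$ cancels the interaction, and the integral factorizes. At $t=t_L$, Lemma~\ref{lem:laplace} gives
\[
F(\Q_L)\le\frac{z(t_L)^{L^d}}{Z_L(t_L)}\le e^{o(1)NL^d}.
\]
By Lemma~\ref{lem:chess}, the measures $\P_{L,t_L}$ satisfy~\eqref{eq:key}, uniformly in $L$.

\paragraph{The infinite-volume limit}
Fix $\gamma$ and extend torus configurations periodically to $\Z^d$. The spins are non-negative, so~\eqref{eq:mean} makes the measures $\P_{L,t_L}$ tight on $S_\gamma^{\Z^d}$. Along a subsequence of $L\to\infty$, they converge weakly to a translation-invariant measure $\P$, and $t_L\to t_c=o(1)$. Put $\lambda_c(\gamma):=\lambda_*+t_c$.

The bound~\eqref{eq:key} passes to $\P$ because its integrand is continuous and non-negative. For a single cube, together with~\eqref{eq:Wgrowth}, it bounds an exponential moment of $\eta_0$ uniformly in $L$. Hence~\eqref{eq:mean} passes to $\P$ as well.

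It remains to check the DLR equations. Let $\Delta\subset\Z^d$ be finite and let $g$ be a bounded continuous function of finitely many spins. Let $g_\Delta(t,\eta)$ be the mean of $g$ after the spins in $\Delta$ are resampled from~\eqref{eq:weight}, at chemical potential $\lambda_*+t$ and with boundary condition $\eta$. It is a ratio of two integrals over $\zeta\in S_\gamma^\Delta$, with positive denominator. Both integrands are continuous in $(t,\eta)$ and are bounded by a constant times
\[
\prod_{v\in\Delta}e^{-N[V_\gamma(\zeta_v)-|\zeta_v-\rho_0|]},
\]
which is integrable because $z(\pm1)<\infty$. So $g_\Delta$ is bounded and jointly continuous. For large $L$ we have $\E_{L,t_L}[g]=\E_{L,t_L}[g_\Delta(t_L,\cdot)]$, and in the limit $\E[g]=\E[g_\Delta(t_c,\cdot)]$. Such functions $g$ determine a measure. Thus resampling in $\Delta$ preserves $\P$, which is the DLR equation at $\lambda_c(\gamma)$. \qed

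\subsection{Partition function bounds}\label{sec:laplace}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
By~\eqref{eq:growth} and~\eqref{eq:Wgrowth}, there is $R\ge\rho_0$ such that $V_\gamma(\rho)\ge W(\rho)+2\rho$ for $\rho\ge R$ and small $\gamma$. On $[R,\infty)$, the integrand of $z(t)$ is therefore at most $e^{-N\rho}$.

On $[0,R]$ we have $V_\gamma\ge W-o(1)$ uniformly. Otherwise, there would be $\epsilon>0$, $\gamma_j\downarrow0$ and $\rho_j\to\rho$ with $V_{\gamma_j}(\rho_j)\le W(\rho_j)-\epsilon$, and~\eqref{eq:liminf} would contradict $W(\rho)\le V(\rho)$. Since $\nu_\gamma([0,R])\le R+1$ and $\int e^{-N\rho}\dd\nu_\gamma\le2$ for $N\ge1$,
\[
z(t)\le(R+1)e^{N(R|t|+o(1))}+2.
\]
This is the first bound, as $N\to\infty$.

For the second, fix $\epsilon>0$. We have $\pm(\rho_\pm-\rho_0)>\delta$, and $V(\rho)\to0$ as $\rho\to\rho_\pm$ within $[0,\rho_\cp)$. So there are compact intervals $I_\pm\subset[0,\rho_\cp)$, of a common length $\ell\in(0,\epsilon]$, on which $V\le\epsilon$ and $\pm(\rho-\rho_0)\ge\delta$. For small $\gamma$, assumption (a) gives $V_\gamma\le2\epsilon$ on $I_\pm$, and also $\nu_\gamma(I_\pm)\ge\ell/2$. Restrict all spins to $I_+$ if $t\ge0$, and to $I_-$ if $t<0$. The torus has $dL^d$ edges, so
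\[
Z_L(t)^{1/L^d}\ge\frac\ell2\exp\Big(N\big[\delta|t|-2\epsilon-\tfrac12dJ_2\epsilon^2\big]\Big).
\]
Let $\gamma\downarrow0$ and then $\epsilon\downarrow0$.
\end{proof}

\subsection{Reflection positivity and the chessboard estimate}\label{sec:chess}

\begin{proof}[Proof of Lemma~\ref{lem:chess}]
All $F(A)$ lie in $[1,F(\Q_L)]$, since $h_Q\ge0$. Consider a reflection $\theta:v_i\mapsto2k-v_i$ of the torus in one coordinate, with $k$ an integer. It fixes the hyperplanes $\{v_i=k\}$ and $\{v_i=k+L/2\}$, which divide the cubes into two halves exchanged by $\theta$. Split $A=A_1\cup A_2$ accordingly, and put
\[
A':=A_1\cup\theta A_1,\qquad A'':=A_2\cup\theta A_2.
\]
Given the spins on the two hyperplanes, the spins in the two halves are independent, and their laws are mirror images. Let $X_j$ be the conditional mean of $\exp(N\sum_{Q\in A_j}h_Q)$. By the reflection symmetry of the local energy, $X_j$ is unchanged when $A_j$ is replaced by $\theta A_j$. The Cauchy--Schwarz inequality gives
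\[
F(A)^2=\E_{L,t}[X_1X_2]^2\le\E_{L,t}[X_1^2]\,\E_{L,t}[X_2^2]=F(A')F(A'').
\]
As $|A'|+|A''|=2|A|$, the ratio $G(A):=F(A)F(\Q_L)^{-|A|/L^d}$ satisfies the same inequality. So if $A$ maximizes $G$, then $A'$ and $A''$ do too.

Let $b(A)$ count the $(d-1)$-dimensional faces shared by a cube in $A$ and a cube outside $A$. Among the maximizers of $G$, choose $A$ with $b(A)$ smallest. If $b(A)>0$, reflect in the hyperplane containing one of these faces. Faces in the two fixed hyperplanes contribute to neither $b(A')$ nor $b(A'')$. Every other face counted by $b(A)$ contributes twice to their sum, and there are no further contributions. Hence $b(A')+b(A'')<2b(A)$, contradicting the choice of $A$. Thus $b(A)=0$, so $A$ is $\emptyset$ or $\Q_L$, and $\max G=1$.
\end{proof}

\end{document}
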